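# VERTEX OPERATORS AND SPIN-STATISTICS THEOREMS FOR KNOTTED VORTICES

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the abelian $BF$ system, the interchange of two identical vortex loops has the same effect as a $2\pi$ rotation of the transverse spins of one of them. Balachandran and Teotonio-Sobrinho found this theorem for unlinked unknots. We prove it for arbitrary knots and without a Lagrangian. We assume only that the amplitudes of framed world sheets and world lines in $\mathbf R^4$ are invariant under isotopy, factorize for separated histories and are reflection positive. The two vortices may run side by side along any knot and be linked with any other sources, and each may be an arbitrary composite of strings and charges. The proof rests on a determination of all amplitudes with these three properties. They are sums over flat nonabelian gauge fields, weighted by Wilson loops, an Euler term and a cobordism phase. No finiteness assumption is needed. Vertex operators are constructed, and the knotted and twisted vortices which they can create are identified.

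## 1. INTRODUCTION

Point charges and thin flux tubes in $3+1$ dimensions interact at long distances through Aharonov-Bohm phases. The simplest model of this interaction is the abelian $BF$ system, with the action

$$I=\int B\wedge dA-\sum_k e_k\int_{C_k}A-\sum_j\Phi_j\int_{S_j}B. \tag{1.1}$$

Here $C_k$ are the world lines of the charges and $S_j$ are the world sheets of the vortices. For closed sources in $\mathbf R^4$, and with a suitable sign convention for the linking number, its amplitude is

$$Z=\exp\Big(i\sum_{j,k}e_k\Phi_j\,{\rm lk}(C_k,S_j)\Big). \tag{1.2}$$

Balachandran and Teotonio-Sobrinho [1] showed that regularization gives a vortex of this system a normal direction, or transverse spin, at every point. They then derived a spin-statistics theorem peculiar to loops,

$$\hat\sigma=\hat R_{2\pi}. \tag{1.3}$$

The interchange $\hat\sigma$ makes two identical loops trade places, one passing through the other. The internal rotation $\hat R_{2\pi}$ turns all the transverse spins of one loop once around it. Their loops were unlinked unknots, and their argument used the explicit vertex operators of (1.1). [They report that Srivastava also obtained (1.3) by the pair creation methods of [2].]

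Loop statistics has since been studied in abelian [3] and nonabelian [4] $BF$ systems and in twisted finite gauge theories, where loops linked with a third loop show new phases [5,6]. Topological orders in $3+1$ dimensions have been classified in terms of finite gauge theories [7]. In such theories, compactification on a circle turns loops wound on it into anyons [5,6,8], so that the theorem for anyons relates their spin and statistics. This reasoning requires a theory which can be placed on other manifolds and cut into pieces. The classification also assumes a finite semisimple higher category of excitations. Already (1.2), with $e\Phi/2\pi$ irrational, comes from no finite gauge theory.

In this paper we start from the amplitude in $\mathbf R^4$ alone. We keep three properties of (1.2), namely isotopy invariance, factorization and reflection positivity, and obtain two results. The first is the general form (4.3) of an amplitude with these properties. The second is (1.3), for every such amplitude and for knotted, linked and composite vortices. To our knowledge both are new. Sums of the type (4.3), without charges and Euler terms, are known as invariants of knotted surfaces [9,10]. What we show is that reflection positivity allows nothing else.

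In Section 2, we state the assumptions and reconstruct state spaces and a gauge group. The method is that used by McNamara and Wang [11] for partition functions of closed manifolds.

In Section 3, small vortex rings are used to measure the flux of an arbitrary sheet. Every amplitude is thereby decomposed into contributions of flat gauge fields. This use of idempotents is modelled on [12], and the identification of a flux through its action on test particles follows [7].

Section 4 shows that each contribution is essentially unchanged by reconnection of vortices. The general amplitude and the vertex operators follow.

Section 5 proves the spin-statistics theorems, and Section 6 treats twisted spins.

We deal only with topological amplitudes of smooth sheets and lines. The edge excitations of [1], junctions of vortices and defects confined to a vortex are not considered.

## 2. How the Sources Acquire a Gauge Group

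### 2.1. Histories and Their Amplitudes

We allow finitely many species of vortices and charges. A *configuration* $L$ is a finite union of disjoint circles and points in $\mathbf R^3$, each with a species and a framing of its normal bundle. In the framing $(n_1,n_2)$ of a vortex, $n_1$ is the transverse spin, and the rotation from $n_1$ to $n_2$ orients the meridian. [A point with a left handed frame is an anticharge.]

A *history* $M:L\to L'$ is a compact framed submanifold of $\mathbf R^3\times[0,1]$ which is a product near its ends $L$ and $L'$. It consists of sheets $S$ and lines $C$, each with a species. Sources may thus be created and annihilated, and vortices may reconnect. Histories related by an isotopy fixing the ends are identified. A history $\emptyset\to\emptyset$ is *closed*.

We write $M'M$ for $M$ followed by $M'$, $M\otimes M'$ for histories placed side by side along the first axis, and $M^\dagger$ for the time reflection of $M$ and its framing. A *motion* is a history swept out by an isotopy of $L$. For a motion, $M^\dagger=M^{-1}$.

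The exchange $\sigma:L\otimes L'\to L'\otimes L$ is the motion which translates two separated configurations past each other. With it, histories form a symmetric tensor category [13]. Another motion is the rigid rotation $R_{2\pi}$. It commutes with all histories, and its square is 1.

Let $L^*$ be the mirror image of $L$ in a plane normal to the first axis. Spinning $L$ about this plane through half a turn gives the pair creation history $\cup:\emptyset\to L\otimes L^*$. Pair creation and annihilation obey the usual zigzag identities. They also let us close a factor of a history by joining its outgoing end to its incoming end. For example,

$$(1\otimes\cup^\dagger)(\sigma\otimes1)(1\otimes\cup)=R_{2\pi}, \tag{2.1}$$

since the left side carries $L$ along a curl on which its frame turns once.

An *amplitude* assigns a complex number $Z(M)$ to each closed history. Our assumptions are the following.

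**i)** $Z(M)$ depends only on the isotopy class of $M$.

**ii)** $Z(\emptyset)=1$ and $Z(M\otimes M')=Z(M)Z(M')$.

**iii)** For any $L$ and any $M_1,\dots,M_n:\emptyset\to L$, the matrix $Z(M_i^\dagger M_j)$ is hermitian and positive semidefinite.

### 2.2. Finiteness

Let us take linear combinations of histories, and discard those whose insertion in every closed history gives zero amplitude. The three operations on histories pass to the quotient. By ii), a closed history becomes the number $Z(M)$.

For $f:L\to L$, put ${\rm Tr}\,f=\cup^\dagger(f\otimes1)\cup$. For any $f:L\to L'$ we then have

$${\rm Tr}\,f^\dagger f>0\quad\text{unless } f=0. \tag{2.2}$$

Indeed, this trace is the squared norm of $(f\otimes1)\cup$. If it vanishes, that vector is orthogonal to everything by the Schwarz inequality, and the zigzag identity gives $f=0$.

We now show that the algebra of operators $L\to L$ is finite dimensional, adapting an argument of [14]. Let $p\ne0$ be a projection in it with $R_{2\pi}p=\epsilon p$, $\epsilon=\pm1$, and let $d={\rm Tr}\,p$. By (2.1), a permutation $\tau$ of $n$ factors with $r$ cycles has ${\rm Tr}(\tau p^{\otimes n})=\epsilon^{n-r}d^{\,r}$. Hence the projection

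$$\Lambda_n=\frac1{n!}\sum_\tau(-\epsilon)^{n-r}\,\tau\,p^{\otimes n}$$

has trace $d(d-1)\cdots(d-n+1)/n!$. By (2.2), $d$ is a positive integer and $\Lambda_{d+1}=0$.

Next take $f=pfp$ and close the last $d$ factors of $\Lambda_{d+1}(1\otimes f^{\otimes d})=0$. The result is a polynomial equation for $f$. It is nontrivial, because $f^d$ comes only from cycles of length $d+1$, and these all contribute with the same sign. A self-adjoint $f$ thus generates a finite dimensional algebra, and by (2.2) it is a linear combination of projections.

As traces of nonzero projections are positive integers, $(1\pm R_{2\pi})/2$ are finite sums of minimal projections $p_i$. By the last paragraph, $p_ifp_i$ is always a multiple of $p_i$. If $a\neq0$ and $b$ are both of the form $p_ifp_j$, then $(aa^\dagger)b=a(a^\dagger b)$ shows that $b$ is a multiple of $a$. The algebra is therefore finite dimensional.

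The vectors $\emptyset\to L$ also span a finite dimensional space, since orthonormal vectors give orthogonal projections. By the zigzag identity, so do the operators $L\to L'$.

### 2.3. The Gauge Group

After direct sums and ranges of projections are adjoined, we have a symmetric tensor $C^*$-category with conjugates, in which the operators on the unit are scalars. The Doplicher-Roberts theorem [15] says that any such category is equivalent to that of the finite dimensional unitary representations of a compact group $\Gamma$. This group has a central element $z$ with $z^2=1$, and

$$\sigma(u\otimes v)=(-1)^{|u||v|}\,v\otimes u,\qquad zu=(-1)^{|u|}u. \tag{2.3}$$

We call $|u|$ the parity of $u$.

Thus each $L$ has a Hilbert space $E(L)$ carrying a representation of $\Gamma$, with $E(L\otimes L')=E(L)\otimes E(L')$. Each history gives an intertwiner $E(M)$, often written simply as $M$. Products and adjoints are respected, and $E(M)=Z(M)$ if $M$ is closed. By Tannaka duality [15], a family of unitaries on the spaces $E(L)$ which respects tensor products and commutes with all histories is given by a unique element of $\Gamma$.

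Write $\cup=\sum\lambda_i\,u_i\otimes u_i'$, with $\lambda_i>0$ and orthonormal bases of definite parity. The left side of (2.1) sends $u_i$ to $\lambda_i^2zu_i$. As the right side is unitary, $\lambda_i=1$. Hence closing a factor gives the ordinary trace over it, and

$$R_{2\pi}=z. \tag{2.4}$$

## 3. Fluxes and Their Measurement

### 3.1. The Isolated Ring

Let $U$ be a round vortex in a plane normal to the third axis. We take $n_1$ to point radially outwards and $n_2$ along that axis. A rotation about the axis does not change $U$. So by (2.4), all of $E(U)$ has even parity.

Let $\eta:\emptyset\to U$ be the growth of a ring from a point, and let $m:U\otimes U\to U$ be the merger of two adjacent rings. Both take place in the plane. They are framed by the outward normal of the region swept out by the enclosed discs, and by $n_2$. Isotopies show that $m$ is associative and commutative, that $\eta$ is its unit, and that $(m\otimes1)(1\otimes m^\dagger)=m^\dagger m$.

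A finite dimensional Hilbert space with such a product has an orthogonal basis of idempotents [16]:

$$m(|x\rangle\otimes|y\rangle)=\delta_{xy}|x\rangle,\qquad\langle x|y\rangle=w_x\delta_{xy},\qquad w_x>0. \tag{3.1}$$

It follows that

$$\eta=\sum_x|x\rangle,\qquad m^\dagger\eta=\sum_xw_x^{-1}|x\rangle\otimes|x\rangle. \tag{3.2}$$

Let $X$ be the finite set of these labels $x$, for all the vortex species together. The group $\Gamma$ permutes the labels of each species and preserves $w$.

Now take any configuration $T$, shrink it, translate it once around the meridian of $U$, and restore its size. Call this slide $Y_T$. It commutes with the merger of a further ring into $U$, since the merger can occur on the opposite side of $U$. Therefore

$$Y_T(u\otimes|x\rangle)=g_xu\otimes|x\rangle \tag{3.3}$$

for a unitary operator $g_x$ on $E(T)$.

Any history of $T$ can be performed either before or after the slide, and two objects can be slid one after the other. Hence $g_x$ is an element of $\Gamma$. We call it the *flux* of $x$. As $Y_T$ is an intertwiner,

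$$g_{kx}=kg_xk^{-1},\qquad k\in\Gamma. \tag{3.4}$$

Let $G$ be the group generated by the fluxes, with the discrete topology. It need not be finite.

### 3.2. Probes

Let $M=S\cup C$ be a history. Let $\pi$ be the fundamental group of the complement of $S$, based at spatial infinity, and let $S^+$ be $S$ displaced slightly along $n_1$.

A *probe* $a$ is a homotopy class of paths in this complement from infinity to $S^+$, the end point being free to move on $S^+$. It defines a meridian $\mu_a\in\pi$. Paths are composed from right to left, so that $\mu_{a\gamma}=\gamma^{-1}\mu_a\gamma$.

Given a probe, we bring in a small ring of the appropriate species at the initial time, lead it along $a$ and merge it with the sheet. To be precise, represent $a$ by an arc which starts far away on the initial slice and meets $S$ from the direction $n_1$. Choose a unit vector $n$ normal to the arc and equal to $n_2$ at both ends. Small circles orthogonal to the arc and to $n$ form a tube, framed by the radial vector and $n$. We remove a disc from $S$ and attach this tube.

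The resulting history depends only on $a$. This is because homotopic arcs in four dimensions are isotopic, and because $n$ is unique up to homotopy, $S^2$ being simply connected. A generic homotopy of an arc also misses the world lines and all other thin tubes.

For a list of probes $a_1,\dots,a_n$, let $M[a;x]:E(L)\to E(L')$ be the operator obtained by putting the incoming rings in the states $|x_1\rangle,\dots,|x_n\rangle$. It obeys three rules.

**i)** *Summing over $x_i$ removes the probe $a_i$.* By (3.2), the sum caps the tube with $\eta$, and the capped tube can be retracted into the sheet.

**ii)** *Repeating $a_i$ with the label $y$ multiplies the operator by $\delta_{yx_i}$.* The two rings can be merged with each other before they travel along the arc, and (3.1) then applies.

The third rule concerns a small test object $T$ which enters far away and is carried along a framed arc. It may leave at the final time, or it may be a ring following one more probe. Let its arc begin with a detour along a loop

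$$\gamma=\mu_{a_{i_r}}^{\epsilon_r}\cdots\mu_{a_{i_1}}^{\epsilon_1},\qquad\epsilon_j=\pm1.$$

The tangent and the framing of the detour give a loop in $SO(4)$. We call the detour even if this loop is contractible. An odd detour differs from an even one by $R_{2\pi}$.

**iii)** *An even detour $\gamma$ acts on the incoming state of $T$ as*

$$g_{x_{i_r}}^{\epsilon_r}\cdots g_{x_{i_1}}^{\epsilon_1}. \tag{3.5}$$

To see this, move each meridian $\mu_{a_i}$ from the sheet onto the tube of $a_i$, and then back along the tube to the incoming ring. The detour becomes a succession of slides through those rings. The slides are even too, so this homotopy can be realized by an isotopy of framed arcs. Now use (3.3).

### 3.3. The Decomposition into Flat Fields

A *field* $c$ on $M$ consists of a flat $G$-bundle on the complement of $S$, trivialized at infinity, and a parallel section over $S^+$ of the associated bundle with fibre $X$. The value $x$ of the section at a point must belong to the species of the sheet, and the meridian based at that point must have holonomy $g_x$.

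We identify isomorphic fields, and use the same definition in other dimensions. A field has no automorphisms, the complement being connected. Hence a field on $M'M$ is just a pair of fields which agree on the intermediate configuration.

Equivalently, a field is a homomorphism $\rho:\pi\to G$ together with a label $c(a)$ for every probe, such that

$$\rho(\mu_a)=g_{c(a)},\qquad c(a\gamma)=\rho(\gamma)^{-1}c(a). \tag{3.6}$$

Call a list of probes *complete* if it reaches every component of $S$ and its meridians generate $\pi$. Finite complete lists exist, since $\pi$ is finitely generated and is generated by meridians. A field is fixed by its labels on such a list, so there are finitely many fields.

We claim that for a complete list, $M[a;x]$ vanishes unless the labels come from a field.

Suppose that $M[a;x]\neq0$, and send a test object from the initial to the final time with the detour $\gamma$. This history depends only on the class of $\gamma$ in $\pi$. Its operator is the tensor product of (3.5) and $M[a;x]$. As $T$ is arbitrary, (3.5) depends only on that class and defines a homomorphism $\rho$.

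Any further probe has the form $b=a_i\gamma$. By rules ii) and iii), adding it with the label $y$ multiplies $M[a;x]$ by $\delta_{\rho(\gamma)y,x_i}$. Thus $c(b)=\rho(\gamma)^{-1}x_i$ is the only label of $b$ with a nonzero result, and it cannot depend on how $b$ was written. With (3.4), this gives (3.6) and proves the claim.

For a field $c$, put $E(M,c)=M[a;c(a)]$. The rule just used for adding a probe shows that this does not depend on the complete list. By rule i),

$$E(M)=\sum_cE(M,c). \tag{3.7}$$

Complete lists for $M$ and $M'$ together form a complete list for $M'M$, by van Kampen's theorem. So

$$E(M',c')E(M,c)=E(M'M,c'c) \tag{3.8}$$

if the fields agree in the middle, and the product is zero otherwise. Tensor products factorize in the same way. We also have

$$E(M,c)^\dagger=E(M^\dagger,c^\dagger),\qquad kE(M,c)k^{-1}=E(M,kc),\quad k\in\Gamma. \tag{3.9}$$

The second relation holds because histories are intertwiners. For the first, note that time reflection makes the tubes run to the final slice. The same history results from giving $M^\dagger$ its probes and joining each incoming ring to an outgoing one by the tube $m^\dagger\eta$. By (3.2), contracting the outgoing ring with $\langle x|$ leaves $|x\rangle$ on the probe.

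For the identity history, these relations say that the $E(1,c)$ are orthogonal projections with sum 1:

$$E(L)=\bigoplus_cE(L,c). \tag{3.10}$$

Finally, a field on $\eta$ or on $m^\dagger\eta$ is a single label. Using a probe which lies in the plane of the rings, we find

$$E(\eta,x)=|x\rangle,\qquad E(m^\dagger\eta,x)=w_x^{-1}|x\rangle\otimes|x\rangle. \tag{3.11}$$

### 3.4. Charges

Let $V_q$ be the space $E$ of a single charge $q$. Join each charge of $L$ to infinity by a framed path missing the vortices. Withdrawing the charges along these paths gives

$$E(L,c)=E(L^{\rm v},c)\otimes\bigotimes_qV_q, \tag{3.12}$$

where $L^{\rm v}$ is the vortex part of $L$. Parallel transport along the same paths identifies $V_q$ with the fibre at $q$ of an associated flat bundle. By rule iii), a change of path affects this identification at most by a factor $z$ coming from the framing.

The lines of any history now differ by even detours from lines lying far from the sheets. A distant piece of any line can be pulled out to the initial time by means of $\cup$, so rule iii) applies to each detour. Thus $E(M,c)$ is the tensor product of $E(S,c)$ and the operator of the lines alone, with the holonomy of $c$ inserted in each line.

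We need two cases of this. In a motion, the vector of each charge is parallel transported. It is multiplied by $z$ if its framed line, completed by the chosen paths, is odd. The factors are then permuted according to (2.3).

For a closed line, let $\nu\in\pi_1(SO(4))=\mathbf Z_2$ be the class of its tangent and framing. The line $\cup^\dagger\cup$ has $\nu=1$ and gives the ordinary trace. A closed line $C$ therefore contributes

$${\rm tr}_V\big(z^{\nu+1}\rho(C)\big). \tag{3.13}$$

## 4. Reconnection, Amplitudes and Vertex Operators

### 4.1. Reconnection

Let $S$ be a history of vortices alone, with components $S_j$ and a field $c$. Define

$$w(S,c)=\prod_jw_{x_j}^{\chi(S_j)/2}, \tag{4.1}$$

where $\chi$ is the Euler characteristic and $x_j$ is the label of any probe reaching $S_j$. The choice of probe does not matter, as $w$ is invariant under $G$. This weight is multiplicative under composition of histories. For closed $S$, write

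$$E(S,c)=w(S,c)\,\omega(S,c). \tag{4.2}$$

Two closed sheets with fields are *cobordant* if they are the ends of a framed three-manifold in $\mathbf R^4\times[0,1]$ carrying a field. We claim that $\omega$ is a cobordism invariant.

We may suppose that the last coordinate is a Morse function on the three-manifold, with distinct critical values. Between these values the levels are isotopic. Near a critical point, in suitable coordinates, they are level sets of a quadratic form $Q$ on a hyperplane of $\mathbf R^4$. As this neighbourhood is contractible, the framing there can be deformed to the one used for $\eta$ and $m$.

If $Q$ is definite, a small sphere $\eta^\dagger\eta$ appears or disappears. It can be moved away from everything else. By (3.11) it contributes $w_x$ to $E$, and it contributes the same factor to (4.1).

If $Q$ is indefinite, two discs in a small ball are traded for a tube joining them. Drag this ball to the remote past along a path in the complement. The two levels become $M_+(\eta\otimes\eta)$ and $M_+m^\dagger\eta$, with the same $M_+$ and the same field on $M_+$. The two rings have a common label $x$, since the field extends over the tube. By (3.8) and (3.11), the second amplitude is $w_x^{-1}$ times the first. [This is a form of the neck cutting relation [17].] The tube lowers $\chi$ by 2, so (4.1) changes by the same factor. The claim is proved.

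Cobordism classes form an abelian group $\Omega$ under $\otimes$. The inverse of $(S,c)$ is its mirror image, as one sees by spinning $S$ through half a turn. The function $\omega$ is multiplicative, and by (3.9) it is conjugated by reflection. Hence $|\omega|=1$, and $\omega$ is a character of $\Omega$.

[The operation $(x,y)\to g_yx$ makes $X$ a rack, and $\Omega$ is the third homotopy group of its rack space [9]. We will not need this fact.]

### 4.2. The General Amplitude

Combining (3.7), (3.13) and (4.2), we reach our first result. *Every amplitude satisfying the assumptions of Section 2.1 has the form*

$$Z(S\cup C)=\sum_c\ \omega(S,c)\ \prod_jw_{x_j}^{\chi(S_j)/2}\ \prod_k{\rm tr}_{V_k}\big(z^{\nu_k+1}\rho_c(C_k)\big). \tag{4.3}$$

The data in it are a discrete group $G$, a finite $G$-set $X$ divided into species, an equivariant flux map $X\to G$, invariant weights $w_x>0$, a character $\omega$ of $\Omega$, and a finite dimensional $\mathbf Z_2$-graded unitary representation of $G$ for each species of charge.

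*Conversely, (4.3) satisfies the assumptions for any such data.* Only positivity needs proof.

Split each trace into its even and odd parts, so that each line has a parity. The odd lines contribute the sign $\prod(-1)^{\nu_k+1}$. This is Pontryagin's cobordism invariant of a framed one-manifold in $\mathbf R^4$ [18]. Let $\phi$ be its product with $\omega$.

Now fix the field and the parities on $L$, and consider all histories $M_i:\emptyset\to L$ with fields and parities extending them. Choose one of these, $M_0$. Spinning $M_0$ shows that $M_0M_0^\dagger$ is cobordant, with ends fixed, to the identity of $L$. Therefore

$$\phi(M_i^\dagger M_j)=\overline{\phi(M_0^\dagger M_i)}\ \phi(M_0^\dagger M_j).$$

The weight (4.1) factorizes too. By unitarity, the product of the remaining traces is the scalar product of two tensors, formed from the parallel transports along the lines of $M_i$ and of $M_j$. The matrix in assumption iii) is thus a sum of Gram matrices, and is positive semidefinite.

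The amplitude (1.2) is the special case with one label per species, $G$ free abelian on the labels, $w=\omega=1$, and even one dimensional $V_k$.

### 4.3. Vertex Operators

Let $L$ contain only vortices. Each field on $L$ extends uniquely over $\cup$. So if $S:L\to L$ carries a field with the same restriction at both ends, ${\rm Tr}\,E(S,c)$ is the value (4.2) of its closure.

Apply this to the identity history. Its closure consists of tori, so that $\dim E(L,c)$ is a value of $\omega$. A dimension of modulus 1 is 1:

$$\dim E(L,c)=1. \tag{4.4}$$

*Any link of vortices has exactly one state for each field.*

If $S:\emptyset\to L$ carries a field extending $c$, then $E(S,c)$ is a vertex operator creating this state. It is not zero, its squared norm being the value (4.2) of $S^\dagger S$. It is the counterpart of the operator $\exp(-i\Phi\int_SB)$ of [1].

More generally, suppose that $(S,c)$ and $(S',c')$ are histories of vortices from $L$ to $L'$ which are cobordant with ends fixed. Then

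$$\frac{E(S,c)}{w(S,c)}=\frac{E(S',c')}{w(S',c')}. \tag{4.5}$$

For let $f$ and $f'$ be the two sides. The four numbers ${\rm Tr}\,f^\dagger f$, ${\rm Tr}\,f^\dagger f'$, ${\rm Tr}\,f'^\dagger f$ and ${\rm Tr}\,f'^\dagger f'$ are values of $\omega$ on cobordant closed sheets. They are equal, so that ${\rm Tr}\,(f-f')^\dagger(f-f')=0$.

## 5. Spin and Statistics

### 5.1. Preliminaries

Let $K$ be any knot and let $N=S^1\times D$ be a tubular neighbourhood of it, with any framing. Draw the cross section $D$ with two small equal discs on its horizontal diameter, $D_1$ on the left and $D_2$ on the right.

Let $P$ be any configuration in a solid torus. Put copies $P_1$ and $P_2$ of it in $S^1\times D_1$ and $S^1\times D_2$, related by horizontal translation. Let $L_0$ be any configuration outside $N$, and let

$$L=L_0\cup P_1\cup P_2.$$

The *interchange* $\hat\sigma$ translates the two discs so that their centres make a counterclockwise half turn, $D_1$ passing below $D_2$. The *internal rotation* $\hat R_{2\pi}$ turns $D_2$ counterclockwise through $2\pi$ about its centre. Both are performed in all cross sections at once, and $L_0$ stays fixed.

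The motions of [1] are recovered when $K$ is a round untwisted circle and $L_0$ is empty. There $P$ is the core of the solid torus, accompanied by a charge if the vortex is charged.

We say that a state $\psi\in E(L,c)$ has *identical constituents* if the following conditions hold.

**a)** The translation carries the field in $S^1\times D_1$ to the field in $S^1\times D_2$. Here the two bundles are compared by parallel transport along the segment joining the top points of the discs.

**b)** In (3.12), the charges of $P_1$ and $P_2$ are in a product state $v\otimes v$, where $v$ has definite parity. Their fibres are compared by the isomorphism in a). The framed path of a charge in $P_2$ is taken to be that of its partner in $P_1$ followed by the translation, perturbed to miss the vortices.

Our main result is that *for every amplitude satisfying the assumptions of Section 2.1, for all $K$, $P$ and $L_0$, and for every state with identical constituents,*

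$$\hat\sigma\,\psi=\hat R_{2\pi}\,\psi. \tag{5.1}$$

Neither side need be a multiple of $\psi$, since both motions can change the field. The span of these states is invariant under $\Gamma$, so the statement does not depend on a choice of gauge.

We recall the ordinary theorem in Section 5.2 and prove (5.1) in Section 5.3. Sections 5.4 and 5.5 give extensions and examples.

### 5.2. Exchange and Rigid Rotation

For any configuration and any state $v$ of definite parity, (2.3) and (2.4) give

$$\sigma(v\otimes v)=v\otimes R_{2\pi}v. \tag{5.2}$$

This is the familiar argument from pair creation and positivity. It works because the state space of two separated objects is a tensor product, over one factor of which we can trace. For knotted or linked constituents, $E(L)$ has no such factorization. We will use reconnection in its place.

### 5.3. Interchange and Internal Rotation for Arbitrary Knots

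**i) The Reconnection**

Let $I=[0,1]$. The centres of the discs trace out a tangle in $D\times I$. Look at it from the top of $D$, so that it appears as a diagram with time running up the page. Frame it by the vector pointing at the viewer.

The diagram of $\hat\sigma$ is a single crossing, whose upper strand runs from bottom right to top left.

The diagram of $\hat R_{2\pi}$ is, after an isotopy, a straight left strand and a right strand with a curl of the same sign as that crossing. Draw the loop of the curl on the left. The right strand then runs up and to the left over the crossing, descends beside the left strand, and runs up and to the right under the crossing.

The descending arc is antiparallel to the left strand. Reconnect the two by a band parallel to the page. The strand from the bottom left now passes under the crossing to the top right, and the strand from the bottom right passes over it to the top left. This is the diagram of $\hat\sigma$.

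The reconnection sweeps out a framed surface $W\subset D\times I\times I$. It consists of two rectangles joined by a band, so *$W$ is a disc*. Let $W\times D'$ be its tubular neighbourhood, and put a copy of $P$ in each solid torus $S^1\times D'$. Together with $L_0\times I\times I$, the manifold $W\times P$ is a cobordism from $\hat R_{2\pi}$ to $\hat\sigma$ with ends fixed.

**ii) The Field**

We must extend the initial field $c$ over this cobordism.

By a), the counterclockwise boundaries of $D_1$ and $D_2$ have the same holonomy $g$. Let $h$ be the holonomy along $S^1$. It commutes with $g$, since both loops lie on a torus. We define the field in three regions.

Outside $N$, it is the product of $c$ with $I\times I$.

In the part of $N\times I\times I$ outside $S^1\times W\times D'$, a loop has holonomy $g^lh^n$. Here $l$ is the linking number with $W$ of its projection to $D\times I\times I$, and $n$ is its winding number on $S^1$. This agrees with $c$ on an initial slice. As $\partial N\times I\times I$ retracts to the boundary of that slice, the first two regions glue.

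In $S^1\times W\times D'$, we take the product of $W$ with the field of $P_1$. The boundary between this region and the second is the product of $W$ with a torus. Since $W$ is a disc, this boundary retracts to the torus around $P_1$ at the initial time. The gluing prescribed there by $c$ therefore extends uniquely.

It remains to check that this field agrees with $c$ around $P_2$ at the initial time. What we have put there is the field of $P_1$, transported along a path in $W$, displaced towards the viewer, which joins the two initial ends. We can take this path up the left strand, across the band, and back along the upper strand of the curl. It passes under nothing. It is thus homotopic to the segment joining the top points of the discs, and the required agreement is exactly condition a).

A field on a motion is determined by its initial value. The fields which we have induced on $\hat\sigma$ and $\hat R_{2\pi}$ are hence the ones through which these motions act on $E(L,c)$. Their sheets are annuli, for which (4.1) is 1. By (4.5), the two motions act in the same way on the factor $E(L^{\rm v},c)$ of (3.12).

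**iii) The Charges**

A charge $q$ of $P$ sweeps out the disc $W\times q$ in the cobordism. The boundary of this disc contains the world lines of its two copies under both motions. In the third region the field is a product with $W$, so $v$ extends to a parallel section over $W$. By b), this section has the given value at both initial ends.

The two motions therefore deliver the same vectors to the same final positions. The charges of $L_0$ are at rest in both.

Only the signs described in Section 3.4 remain. Under $\hat\sigma$, the frames are constant in the coordinates of $N$, so all lines are even. The two sets of charges are exchanged, which gives $(-1)^{|v|}$ on $v\otimes v$. Under $\hat R_{2\pi}$ nothing is exchanged, but the frame of every charge of $P_2$ turns once. This gives $z$ on the second factor $v$, and hence $(-1)^{|v|}$ again.

This completes the proof of (5.1).

### 5.4. Many Vortices and Unlinked Rings

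**i) Many Vortices**

Place $n$ copies of $P$ in a row in $N$, and let every adjacent pair be identical in the state $\psi$. Let $\hat\sigma_i$ interchange the copies $i$ and $i+1$, and let $\hat R_i$ be the internal rotation of the $i$-th copy.

The $\hat R_i$ commute with each other, and conjugation by $\hat\sigma_i$ permutes them. By (5.1), $\hat\sigma_i\psi=\hat R_{i+1}\psi$, and so $\hat\sigma_i^{-1}\psi=\hat R_i^{-1}\psi$. Induction on the length of a braid $\beta$ now gives

$$\beta\,\psi=\hat R_1^{k_1}\cdots\hat R_n^{k_n}\,\psi. \tag{5.3}$$

Here $k_i$ counts, with signs, the crossings at which the strand ending at position $i$ passes below another. Thus the effect of every braid on identical vortices is determined by their internal rotations.

**ii) Unlinked Rings**

In the geometry of [1], the theorem extends to unequal states and to superpositions of different fields. Let $K$ be a round untwisted circle about the first axis, and let $L_0$ be empty. Take the horizontal direction of $D$ along the axis, and the top of $D$ away from it. Then $E(L)=E(P)\otimes E(P)$, for arbitrary $P$.

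Let $\Pi_g$ project $E(P)$ on the fields with holonomy $g$ around the cross section of the solid torus. By (3.9), it commutes with $g$. The interchange is a slide of the first ring through the second, followed by $\sigma$. Rule iii) of Section 3.2 gives

$$\hat\sigma(u\otimes v)=(-1)^{|u||v|}\,v\otimes gu\qquad\text{if }\Pi_gv=v.$$

Closing the second factor preserves the axial symmetry and turns the crossing into a curl. Hence $\hat R_{2\pi}=z\sum_gg\,\Pi_g$ on $E(P)$. It follows that

$$\hat\sigma(u\otimes v)=v\otimes\hat R_{2\pi}u \tag{5.4}$$

whenever $u$ and $v$ have the same total flux $g$ and the same parity.

### 5.5. Examples

For the charged vortices of (1.2), the two sides of (5.1) are the phase $e^{ie\Phi}$ found in [1].

Positivity cannot be omitted here. If the charges are made into anticommuting scalars, (1.2) acquires a factor $-1$ for each closed line. The first two assumptions survive, but $\hat\sigma$ changes sign and $\hat R_{2\pi}$ does not.

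The theorem also has content for neutral vortices. Take two species $a$ and $b$ with one label each, trivial $G$ and $w=1$. Let $\alpha$ and $\beta$ be the cohomology classes which measure the linking of a loop with the sheets $S_a$ and $S_b$. Put

$$\omega(S)=\exp\Big(i\theta\int_{S_a^+}\alpha\wedge\beta\Big). \tag{5.5}$$

Both classes extend over the complement of a cobordism, so this is a character of $\Omega$ for every real $\theta$. It is an analogue of the triple linking phases of [6], but $\theta$ is not quantized.

Let $P$ be a single vortex of species $a$, and let $L_0$ be a vortex of species $b$ having linking number $\ell$ with $K$. By (4.4), a motion acts by the value of (5.5) on its closure.

For both motions, only one torus of $S_a^+$ contributes. On its spatial cycle, $\beta=\ell$. On its temporal cycle, $\beta=0$ and $\alpha=1$. For $\hat R_{2\pi}$, this is because the transverse spin circles its own vortex. For $\hat\sigma$, it is because the cycle passes once below the other vortex. With a suitable orientation convention,

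$$\hat\sigma=\hat R_{2\pi}=e^{i\theta\ell}$$

for every knot $K$, which checks (5.1) directly.

## 6. Twisted Spins and Their Creation

Vortices whose transverse spins wind around them were considered in [1], and vertex operators were found for special arrangements of them. We can now say exactly when such states exist and when they can be created.

Existence is decided by (4.4). For an isolated unknot whose spin winds $n$ times, the displaced curve has holonomy $g_x^n$. Its states therefore correspond to the labels of its species with

$$g_x^{\,n}x=x. \tag{6.1}$$

By Section 4.3, a vertex operator creates the state $E(L,c)$ from the vacuum if and only if $L$, with its framing and field, bounds a history.

For a single species of the $BF$ system, the field imposes no condition. By Pontryagin's theorem [18], a framed link bounds precisely when its Hopf invariant vanishes. If its components $K_i$ have twists $n_i={\rm lk}(K_i,K_i^+)$, the criterion is

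$$\sum_in_i+2\sum_{i<j}{\rm lk}(K_i,K_j)=0. \tag{6.2}$$

A surface lying in a single time slice, with the spins tangent to it, requires $n_i+\sum_{j\ne i}{\rm lk}(K_i,K_j)=0$ for each $i$ separately. Sheets extended in time thus create more states. Two unlinked rings with opposite nonzero twists are the simplest example.
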